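\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\IR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Every separating isometric embedding of a unit sphere is affine]{Every separating isometric embedding\\ of a unit sphere is affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an isometric embedding of the unit sphere of a Banach space $X$ into a Banach space $Y$ extends to an affine isometry of $X$ onto $Y$ whenever its image separates $Y$. We also obtain extension theorems in which the domain is not a sphere. If $X$ is locally uniformly rotund, then every isometry from the boundary of a symmetric convex body in $X$ onto the boundary of a convex body in $Y$ is affine. If $\dim X=\dim Y<\infty$, then every isometric embedding into $Y$ of the boundary of a bounded domain in $X$ is affine.
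\end{abstract}
\maketitle

\section{Introduction}

Mazur and Ulam \cite{MU} showed that a surjective isometry between real normed spaces is affine, and Mankiewicz \cite{Man} obtained the same conclusion for surjective isometries between convex bodies. Tingley \cite{Tin} asked whether it suffices to have an isometry between the unit spheres. Following Cheng and Dong \cite{CD}, one says that $X$ has the {\em Mazur--Ulam property} if the answer is positive for $X$ and every target space.

All Banach spaces in this paper are real and have dimension at least $2$. We write $S_X$ for the unit sphere of $X$, and every subset of $X$ carries the distance given by the norm. A {\em convex body} is a bounded closed convex set with nonempty interior. It is {\em symmetric} if it is invariant under $x\mapsto -x$.

The Mazur--Ulam property was established by Kadets and Mart\'\i n \cite{KM} for finite-dimensional polyhedral spaces, by Banakh and Cabello S\'anchez \cite{BC} for non-smooth $2$-dimensional spaces, and by Banakh \cite{Ban} for all $2$-dimensional spaces. In 2026 Tingley's problem was solved completely in \cite{OAI}.

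\begin{theorem}[OpenAI]\label{t:OAI}
For any Banach spaces $X,Y$, every surjective isometry $S_X\to S_Y$ extends to a linear isometry of $X$ onto $Y$.
\end{theorem}

The proof of this theorem starts from the knowledge that both sets are unit spheres, so that their centers are given and correspond to each other. The theorem of Mankiewicz suggests a wider question, which was raised by Cabello S\'anchez \cite{CS1} and studied for plane curves in \cite{CS2}.

\begin{problem}\label{prob}
Let $K\subset X$ and $L\subset Y$ be convex bodies in Banach spaces. Does every surjective isometry $\partial K\to\partial L$ extend to an affine isometry of $X$ onto $Y$?
\end{problem}

We say that a set $\Sigma\subset Y$ {\em separates} $Y$ if $Y\setminus\Sigma$ is disconnected. Our first theorem shows that this topological condition is all that has to be assumed about the target in Theorem~\ref{t:OAI}.

\begin{theorem}\label{t:sep}
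For any Banach spaces $X,Y$ and any isometric embedding $f:S_X\to Y$, the following conditions are equivalent:
\begin{enumerate}
\item $f(S_X)$ separates $Y$;
\item $f(S_X)$ is the boundary of a convex body;
\item $f$ extends to an affine isometry of $X$ onto $Y$.
\end{enumerate}
\end{theorem}

So Problem~\ref{prob} has a positive answer in all Banach spaces when one of the two bodies is a ball. In the second theorem neither body needs to be a ball. Recall that $X$ is {\em locally uniformly rotund} if $\|v_n\|\to\|x\|$ and $\|x+v_n\|\to2\|x\|$ imply $v_n\to x$. Such spaces are strictly convex. They include all uniformly convex spaces, and every separable Banach space has an equivalent locally uniformly rotund norm, see \cite[Ch.~II]{DGZ}.

\begin{theorem}\label{t:sym}
Let $K$ be a symmetric convex body in a locally uniformly rotund Banach space $X$, and let $L$ be a convex body in a Banach space $Y$. Every surjective isometry $f:\partial K\to\partial L$ extends to an affine isometry of $X$ onto $Y$.
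\end{theorem}

In other words, $S_X$ can be replaced by the unit sphere of any equivalent norm, with distances still measured in the original norm. In finite dimensions no symmetry, convexity or regularity is needed.

\begin{theorem}\label{t:fin}
Let $X,Y$ be Banach spaces of the same finite dimension, and let $\Omega\subset X$ be a nonempty bounded connected open set. Every isometric embedding $f:\partial\Omega\to Y$ extends to an affine isometry of $X$ onto $Y$.
\end{theorem}

Theorem~\ref{t:sep} follows from Theorem~\ref{t:OAI} and the two lemmas of Section~\ref{s:sphere}. Theorems~\ref{t:sym} and \ref{t:fin} do not use Theorem~\ref{t:OAI}. They are prepared in Sections~\ref{s:chords}--\ref{s:John}, and all three proofs are completed in Section~\ref{s:proofs}.

\begin{remark}
Defects, aligned chords, the return map with its estimate of noncompactness, and the comparison of secants were introduced for unit spheres in \cite{OAI}. Lemmas~\ref{l:align} and \ref{l:ineq} adapt these ideas to convex bodies. What is added here is the recovery of the center (Lemmas~\ref{l:ball} and \ref{l:center}), the $o(\delta)$ estimate along almost shortest radii (Proposition~\ref{p:small}), and its use to recover the whole map.

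The closest work to Theorem~\ref{t:fin} is that of Nakamura and Tanaka \cite{NT}, who combined McShane extensions with integrals of Jacobians to show that finite-dimensional spaces with isometric spheres are linearly isometric. A later version of their preprint, which we have not seen, concerns boundaries of convex bodies, so we claim no novelty for convex $\Omega$. The volume comparison through John's ellipsoid follows ideas of Gromov \cite{Gro} and of Burago and Ivanov \cite{BI}.
\end{remark}

\begin{remark}
Some hypothesis on the image is needed in Theorem~\ref{t:sep}: for a norm-one functional $\varphi$, the map $x\mapsto(x,|\varphi(x)|)$ embeds $S_X$ isometrically into $X\oplus_\infty\IR$ and has no affine extension. Boundedness is needed in Theorem~\ref{t:fin}, since the boundary of the positive quadrant of $\ell_1^2$ is isometric to a line. We do not solve Problem~\ref{prob} in full. In infinite dimensions our results leave it open for non-symmetric bodies, and for symmetric bodies other than balls when the norm is not locally uniformly rotund.
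\end{remark}

\section{Recognizing spheres among separating sets}\label{s:sphere}

In this section $X,Y$ are arbitrary Banach spaces, $f:S_X\to Y$ is an isometric embedding, and $\Sigma=f(S_X)$. The set $\Sigma$ is bounded and complete, hence closed.

\begin{lemma}\label{l:convex}
If $\Sigma$ separates $Y$, then $\Sigma$ is the boundary of a convex body.
\end{lemma}

\begin{proof}
The exterior of a ball in $Y$ is connected, so $Y\setminus\Sigma$ has a bounded component. Fix a point $b$ in it. Every ray starting at $b$ meets $\Sigma$. Consider the continuous convex function
$$R(w)=\sup_{x\in S_X}\|f(x)-w\|,\qquad w\in Y.$$
Since $\|f(x)-f(-x)\|=2$ is the diameter of $\Sigma$, we have $R=2$ on $\Sigma$. For each $x\in S_X$ there is $z\in S_X$ with $b\in[f(x),f(z)]$, and then
$$\|f(x)-b\|=\|x-z\|-\|f(z)-b\|\le2-\operatorname{dist}(b,\Sigma).$$
Thus $R(b)<2$. It follows that $L=\{R\le2\}$ is a convex body with $b$ in its interior and with $\partial L=\{R=2\}\supset\Sigma$. A ray starting at $b$ meets $\partial L$ exactly once, and it meets $\Sigma$. Hence $\partial L=\Sigma$.
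\end{proof}

\begin{lemma}\label{l:ball}
If $\Sigma$ is the boundary of a convex body $L$, then $\Sigma$ is a translate of $S_Y$.
\end{lemma}

\begin{proof}
Fix $y\in S_X$. After a translation we may assume that $f(y)=e$ and $f(-y)=-e$. Then $\|e\|=1$ and $0\in L$. The function
$$N(w)=\|w-e\|+\|w+e\|-2$$
is convex and even, and it satisfies $N(0)=0$ and $N(w)\ge2\|w\|-2$. Moreover,
\begin{equation}\label{eq:N}
N(f(x))=\|x-y\|+\|x+y\|-2=N(f(-x))\qquad(x\in S_X).
\end{equation}

Suppose that $\rho=\|f(x_0)\|>1$ for some $x_0\in S_X$, and put $\gamma=2/\rho-1<1$. Let $x_n\in S_X$ satisfy $\|f(x_n)\|\ge\rho$. The ray from $f(x_n)$ through $0$ leaves $L$ at a point $f(z_n)=-\lambda_nf(x_n)$ with $\lambda_n\ge0$. Since
$$(1+\lambda_n)\|f(x_n)\|=\|x_n-z_n\|\le2,$$
we have $\lambda_n\le\gamma$. For $x_{n+1}=-z_n$ we obtain
$$\|f(x_{n+1})\|\ge2-\|f(z_n)\|\ge\|f(x_n)\|\ge\rho,$$
so the construction can be repeated. By (\ref{eq:N}) and the convexity of $N$,
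$$N(f(x_{n+1}))=N(f(z_n))=N(\lambda_nf(x_n))\le\gamma N(f(x_n)).$$
Hence $N(f(x_n))\to0$, which contradicts $N(f(x_n))\ge2\rho-2>0$.

Therefore $\|f(x)\|\le1$ for all $x\in S_X$, and $\|f(x)-f(-x)\|=2$ forces equality. So $\partial L\subset S_Y$, and in particular $0$ is an interior point of $L$. Every ray from $0$ meets $\partial L$, which gives $\partial L=S_Y$.
\end{proof}

\section{Aligned chords and the center of a convex body}\label{s:chords}

In this section and the next, $X$ is a strictly convex Banach space, $K\subset X$ and $L\subset Y$ are convex bodies, and $f:\partial K\to\partial L$ is a surjective isometry. For $a\in K$ and $b\in L$ put
$$D_{a,b}(x)=\|f(x)-b\|-\|x-a\|\quad(x\in\partial K),\qquad\Delta(a,b)=\sup_{x\in\partial K}|D_{a,b}(x)|.$$
We call $\Delta(a,b)$ the {\em defect} of the pair $(a,b)$. Prolonging a segment until it reaches the boundary, we see that
$$\|a-\tilde a\|=\sup_{x\in\partial K}\big|\|x-a\|-\|x-\tilde a\|\big|\qquad(a,\tilde a\in K).$$
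The same holds in $L$. Consequently,
\begin{equation}\label{eq:pairs}
\big|\|b-\tilde b\|-\|a-\tilde a\|\big|\le\Delta(a,b)+\Delta(\tilde a,\tilde b)\qquad(a,\tilde a\in K,\ b,\tilde b\in L).
\end{equation}

\begin{definition}
A pair $x,z\in\partial K$ is an {\em aligned chord} for $(a,b)$ with {\em shift} $m$ if
$$a\in[x,z],\qquad b\in[f(x),f(z)],\qquad D_{a,b}(x)=m=-D_{a,b}(z).$$
\end{definition}

\begin{lemma}\label{l:align}
Let $a,b$ be interior points of $K,L$, and let $0\le m_0<\Delta(a,b)$. Then $(a,b)$ has an aligned chord with shift $m>m_0$.
\end{lemma}

\begin{proof}
Write $D=D_{a,b}$. By the triangle inequality, $D(x)+D(z)\ge0$ if $a\in[x,z]$, and $D(x)+D(z)\le0$ if $b\in[f(x),f(z)]$. The first fact gives a point $x_0$ with $D(x_0)>m_0$. Define $z_n,x_{n+1}\in\partial K$ recursively by
$$b\in[f(x_n),f(z_n)]\quad\mbox{and}\quad a\in[z_n,x_{n+1}].$$
The bounded sequence $D(x_0)\le-D(z_0)\le D(x_1)\le-D(z_1)\le\dots$ converges to some $m>m_0$.

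We claim that $(x_n)$ has a convergent subsequence. Write
$$x_n=a+p_nu_n,\quad f(x_n)=b+P_nw_n,\quad f(z_n)=b-Q_nw_n,\quad z_n=a-q_nu_{n+1},$$
where $u_n,w_n$ are unit vectors and the radii $p_n,P_n,Q_n,q_n$ lie in a fixed interval $[c,C]\subset(0,\infty)$. We have $Q_n\le q_n$ and $p_n/P_n\le\gamma:=1-D(x_0)/C<1$. If the radii with indices $n$ and $k$ differ by at most $\eta$, then, since $f$ is an isometry,
\begin{align*}
q_n\|u_{n+1}-u_{k+1}\|&\le\|z_n-z_k\|+\eta\le Q_n\|w_n-w_k\|+2\eta,\\
P_n\|w_n-w_k\|&\le\|x_n-x_k\|+\eta\le p_n\|u_n-u_k\|+2\eta.
\end{align*}
Therefore
\begin{equation}\label{eq:contr}
\|u_{n+1}-u_{k+1}\|\le\gamma\|u_n-u_k\|+4\eta/c.
\end{equation}
Let $\chi$ be the infimum of all $\rho$ for which the indices can be split into finitely many classes with $\|u_n-u_k\|\le\rho$ inside each class. Any such splitting can be refined so that the four radii vary by at most $\eta$ in each class. Shifting the refined classes by one and adding the class $\{0\}$, we get $\chi\le\gamma\rho+4\eta/c$ from (\ref{eq:contr}). Hence $\chi\le\gamma\chi$ and $\chi=0$. So $\{u_n\}$ is totally bounded, and the claim follows.

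Pass to a subsequence along which $x_n\to x$ and $Q_n$ converges. Along it $w_n$ and $f(z_n)$ converge, and hence $z_n\to z$ for some $z\in\partial K$. In the limit, $b\in[f(x),f(z)]$ and $D(x)=m=-D(z)$. This gives $\|x-a\|+\|a-z\|=\|x-z\|$, and $a\in[x,z]$ by strict convexity.
\end{proof}

\begin{lemma}\label{l:center}
If $K$ is symmetric, then there is $c\in L$ such that
$$f(x)+f(-x)=2c\quad\mbox{and}\quad\|f(x)-c\|=\|x\|\qquad\mbox{for all $x\in\partial K$}.$$
\end{lemma}

\begin{proof}
Fix $y\in\partial K$ and let $c=\frac12(f(y)+f(-y))\in L$. By strict convexity,
\begin{equation}\label{eq:no}
\mbox{no $x\in\partial K$ satisfies $\|y-x\|=\|y+x\|=\|y\|$.}
\end{equation}
An equality $c=f(x)$ would violate (\ref{eq:no}), so $c$ is an interior point of $L$. We show that $\Delta(0,c)=0$. For this computation we translate $L$ so that $c=0$, and we put $e=f(y)=-f(-y)$. Note that $\|e\|=\|y\|$.

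If $\Delta(0,0)>0$, then Lemma~\ref{l:align} gives an aligned chord through $0$ with shift $m>0$. Its ends are opposite points $x,-x$. With $p=\|x\|>m$ and a suitable unit vector $u$, we have
$$f(x)=(p+m)u,\qquad f(-x)=-(p-m)u.$$
Consider the convex function $N(s)=\|e-su\|$. The pairs $(y,x)$ and $(-y,-x)$ are at the same distance, and so are the pairs $(-y,x)$ and $(y,-x)$. Applying $f$, we get
$$N(p+m)=\|y-x\|=N(p-m),\qquad N(-p-m)=\|y+x\|=N(m-p).$$
By convexity, the first equality makes $N$ non-increasing on $(-\infty,p-m]$, and the second makes it non-decreasing on $[m-p,\infty)$. So $N$ equals $N(0)=\|y\|$ on $[m-p,p-m]$, which contradicts (\ref{eq:no}).

Thus $\Delta(0,c)=0$. By (\ref{eq:pairs}), only one point of $L$ has this property, so $c$ does not depend on $y$.
\end{proof}

\section{Defects along almost shortest radii}\label{s:radii}

Assume now that $K$ is symmetric. By Lemma~\ref{l:center}, after translating $L$ and rescaling both bodies we may assume that
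\begin{equation}\label{eq:normal}
f(-x)=-f(x),\quad\|f(x)\|=\|x\|\quad(x\in\partial K),\qquad\inf_{x\in\partial K}\|x\|=1.
\end{equation}
Then $L$ is symmetric too. Let $|\cdot|_K$ and $|\cdot|_L$ be the norms with unit balls $K$ and $L$. By (\ref{eq:normal}), each of them is at most the given norm of its space. For $y\in\partial K$ put
$$M_y(\tau)=\Delta(\tau y,\tau f(y))\quad(-1\le\tau\le1),\qquad M_y^*=\max_{|\tau|\le1}M_y(\tau).$$
The function $M_y$ is continuous and even, and it vanishes at $0$ and $\pm1$. We are going to estimate $M_y^*$ when $\|y\|$ is close to $1$.

\begin{lemma}\label{l:ineq}
Let $y\in\partial K$, $\|y\|\le1+\delta$, $0<t<1$ and $h=1-t$. Let $x,z$ be an aligned chord for $(ty,tf(y))$ with shift $m>0$. Write
$$ty=\alpha x+\beta z,\qquad tf(y)=\alpha'f(x)+\beta'f(z),\qquad\alpha+\beta=\alpha'+\beta'=1,$$
and put $d=\|x-z\|$, $\ell=d\alpha'\beta$, $\theta=\max\{\alpha,\beta'\}$, $\lambda=M_y^*/m\ge1$. Then
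\begin{enumerate}
\item $\frac12<\theta\le1-\frac h2$;
\item $2\ell+m\le2(1+\delta)h+(\lambda-1)d$;
\item $\ell\cdot M_y(1-h/\theta)/m\ge(1-\delta)h-4\max\{h-\theta,0\}$;
\item if $h>\theta$, then $1-(1+\delta)t\le\lambda\big((1+\delta)t+\frac12(\lambda-1)d\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\|x-ty\|=\beta d$ and $\|f(x)-tf(y)\|=\beta'd$, we have
$$\beta'-\beta=\alpha-\alpha'=m/d,\qquad d\alpha\beta'=\ell+m,\qquad d-d(\beta\beta'+\alpha\alpha')=2\ell+m.$$

1. We have $\alpha+\beta'>1$, so $\theta>\frac12$. Also $t=|ty|_K\ge|\alpha-\beta|$, and likewise $t\ge|\alpha'-\beta'|$. Hence all four weights belong to $[\frac h2,1-\frac h2]$.
\smallskip

Before proving the other items we derive two estimates. Let $s\in\{0,1\}$, so that $\|x-sy\|=\|f(x)-sf(y)\|$. For $\tau=s+(t-s)/\beta$ and $\tau'=s+(t-s)/\beta'$ we have
$$z-\tau y=\tfrac\alpha\beta(sy-x),\qquad f(z)-\tau'f(y)=\tfrac{\alpha'}{\beta'}(sf(y)-f(x)).$$
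Note that $\frac\alpha\beta-\frac{\alpha'}{\beta'}=\frac1\beta-\frac1{\beta'}=\frac m{d\beta\beta'}$. If $|\tau'|\le1$, then
$$\frac{m\|x-sy\|}{d\beta\beta'}=\|z-\tau y\|-\|f(z)-\tau'f(y)\|\le|\tau-\tau'|\cdot\|y\|+M_y(\tau').$$
Since $|\tau-\tau'|=|t-s|\,m/(d\beta\beta')$, this gives
\begin{equation}\label{eq:x}
\|x-sy\|\le(1+\delta)|t-s|+\frac{d\beta\beta'}m\,M_y\Big(s+\frac{t-s}{\beta'}\Big).
\end{equation}
Exchanging $x$ with $z$ and $f$ with $f^{-1}$, we get
\begin{equation}\label{eq:z}
\|z-sy\|\le(1+\delta)|t-s|+\frac{d\alpha\alpha'}m\,M_y\Big(s+\frac{t-s}{\alpha}\Big).
\end{equation}
Each estimate holds whenever the argument of $M_y$ lies in $[-1,1]$. For $s=1$ this is always so, because $\alpha,\beta'\ge h/2$.
\smallskip

2. Add (\ref{eq:x}) and (\ref{eq:z}) for $s=1$. Since $d\le\|x-y\|+\|z-y\|$, we obtain
$$d\le2(1+\delta)h+\lambda d(\beta\beta'+\alpha\alpha').$$
As $\beta\beta'+\alpha\alpha'\le1$, item (2) follows.
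\smallskip

3. Put $\kappa=M_y(1-h/\theta)/m$, and suppose first that $\theta=\alpha$. From $\beta(y-z)=\alpha x-(\alpha-h)y$ we get
$$\beta\|y-z\|\ge|\alpha x-(\alpha-h)y|_K\ge\alpha-|\alpha-h|=h-2\max\{h-\theta,0\}.$$
On the other hand, (\ref{eq:z}) gives $\beta\|y-z\|\le(1+\delta)\beta h+\kappa\alpha\ell$. Hence
$$\kappa\alpha\ell\ge\alpha h-\delta\beta h-2\max\{h-\theta,0\},$$
and it remains to divide by $\alpha>\frac12>\beta$. If $\theta=\beta'$, argue in the same way with (\ref{eq:x}), the norm $|\cdot|_L$, and the identity $\alpha'(f(y)-f(x))=\beta'f(z)-(\beta'-h)f(y)$.
\smallskip

4. If $h>\theta$, then $t<\min\{\beta,\alpha'\}<\min\{\beta',\alpha\}$. So (\ref{eq:x}) and (\ref{eq:z}) apply with $s=0$ and give
$$\|x\|\le(1+\delta)t+\lambda d\beta\beta',\qquad\|z\|\le(1+\delta)t+\lambda d\alpha\alpha'.$$
Adding these and using $d\le\|x\|+\|z\|$, we get $2\ell+m\le2(1+\delta)t+(\lambda-1)d$. Since $\|x\|,\|z\|\ge1$, the same two inequalities also give
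$$1-(1+\delta)t\le\lambda d\sqrt{\beta\beta'\alpha\alpha'}=\lambda\sqrt{\ell(\ell+m)}\le\tfrac12\lambda(2\ell+m).$$
Item (4) follows.
\end{proof}

The next lemma says that the largest defect on an almost shortest radius can only occur near its outer end. Let $\mathcal T$ be the set of all $t\in[0,1]$ for which there exist $y_n\in\partial K$ and $t_n\in[0,1]$ with
$$\|y_n\|\to1,\qquad t_n\to t,\qquad M^*_{y_n}>0,\qquad M_{y_n}(t_n)/M^*_{y_n}\to1.$$

\begin{lemma}\label{l:T}
$\mathcal T\subset\{1\}$.
\end{lemma}

\begin{proof}
Suppose that $t\in\mathcal T$ and $h=1-t>0$, and take $y_n,t_n$ as above. For large $n$ we have $M_{y_n}(t_n)>0$, so $0<t_n<1$. By Lemma~\ref{l:align}, the pairs $(t_ny_n,t_nf(y_n))$ have aligned chords with shifts $m_n$ such that $\lambda_n=M^*_{y_n}/m_n\to1$. Apply Lemma~\ref{l:ineq} to them with $\delta_n=\|y_n\|-1\to0$. The lengths $d_n$ are bounded by the diameter of $K$. Passing to a subsequence, we may assume that
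$$\theta_n\to\theta,\qquad\ell_n\to\ell,\qquad M_{y_n}(1-h_n/\theta_n)/m_n\to\kappa\le1.$$

If $h>\theta$, then item (4) applies for large $n$ and gives $1-t\le t$ in the limit. Then $h\le\frac12\le\theta$, a contradiction. So $h\le\theta$. Now items (2) and (3) give $\ell\le h\le\kappa\ell$, whence $\kappa=1$. Since the functions $M_{y_n}$ are even, the numbers $|1-h_n/\theta_n|$ show that $t'=1-h/\theta\ge0$ belongs to $\mathcal T$. By item (1),
$$t-t'=h\,\frac{1-\theta}\theta\ge\frac{h^2}2.$$
We can repeat this step with $t'$ in place of $t$. Each step lowers the number by at least $h^2/2$, so eventually we reach a negative element of $\mathcal T$, which is absurd.
\end{proof}

\begin{proposition}\label{p:small}
The function $\omega(\delta)=\sup\{M_y^*:y\in\partial K,\ \|y\|\le1+\delta\}$ satisfies $\omega(\delta)/\delta\to0$ as $\delta\to+0$.
\end{proposition}

\begin{proof}
Otherwise there are $c>0$, positive numbers $\delta_n\to0$, and points $y_n\in\partial K$ with $\|y_n\|\le1+\delta_n$ and $M^*_{y_n}\ge c\delta_n$. Let $M_{y_n}$ attain its maximum at $t_n\in(0,1)$. By Lemma~\ref{l:T}, $h_n=1-t_n\to0$.

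Fix $n$ with $h_n<\frac12$. For any aligned chord for $(t_ny_n,t_nf(y_n))$ with positive shift we have $h_n<\theta$, so Lemma~\ref{l:ineq}(3) gives $\lambda\ell\ge(1-\delta_n)h_n$. Together with Lemma~\ref{l:ineq}(2), this yields
$$m\le2(1+\delta_n)h_n-2(1-\delta_n)h_n/\lambda+(\lambda-1)d.$$
By Lemma~\ref{l:align}, $m$ can be taken arbitrarily close to $M^*_{y_n}$, and then $\lambda$ is arbitrarily close to $1$. Hence $c\delta_n\le M^*_{y_n}\le4\delta_nh_n$, which fails for large $n$.
\end{proof}

\section{Extensions that do not increase volume}\label{s:John}

Let $X$ and $Y$ have the same finite dimension $n$. Give each of them the Euclidean norm $|\cdot|$ whose unit ball is the ellipsoid of maximal volume inside the unit ball of the space. Thus $\|\cdot\|\le|\cdot|$. Volumes, gradients and determinants refer to these Euclidean structures and to fixed orientations.

John's theorem (see \cite[Lecture~3]{Ball}) provides finitely many vectors $u_i\in Y$ with $|u_i|=1$ and numbers $c_i>0$ such that
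$$|\langle u_i,w\rangle|\le\|w\|\quad\mbox{and}\quad w=\sum_ic_i\langle u_i,w\rangle u_i\qquad\mbox{for all $w\in Y$}.$$
Taking the trace, we see that $\sum_ic_i=n$.

\begin{lemma}\label{l:ext}
Every isometric embedding $f$ of a nonempty subset of $X$ into $Y$ has a Lipschitz extension $G:X\to Y$ such that, almost everywhere, $|\det DG|\le1$, with equality only where $DG$ is orthogonal.
\end{lemma}

\begin{proof}
Each function $\langle u_i,f(\cdot)\rangle$ is $1$-Lipschitz for $\|\cdot\|$, and hence for $|\cdot|$. By McShane's theorem \cite{McS}, it extends to a function $g_i:X\to\IR$ that is $1$-Lipschitz for $|\cdot|$. The map $G=\sum_ic_ig_iu_i$ extends $f$.

For any vector $w=\sum_ic_is_iu_i$ with $s_i\in\IR$, the Cauchy--Schwarz inequality gives
$$|w|^2=\sum_ic_is_i\langle u_i,w\rangle\le\Big(\sum_ic_is_i^2\Big)^{1/2}|w|,$$
that is, $|w|^2\le\sum_ic_is_i^2$. So, for an orthonormal basis $e_1,\dots,e_n$ of $X$, we have almost everywhere
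$$\sum_k|DG\,e_k|^2\le\sum_ic_i|\nabla g_i|^2\le n.$$
The left side is the sum of the squared singular values of $DG$. The assertion follows from the inequality between the arithmetic and geometric means.
\end{proof}

We shall also use two standard properties of the Brouwer degree, see \cite[Ch.~2 and 5]{FG}. Let $\Omega\subset X$ be open and bounded, and let $G:X\to Y$ and $H:Y\to X$ be Lipschitz. On a connected set $V$ disjoint from $G(\partial\Omega)$, the function $\deg(G,\Omega,\cdot)$ has a constant value $\deg(G,\Omega,V)$. If $a\notin H(G(\partial\Omega))$, then
\begin{equation}\label{eq:prod}
\deg(H\circ G,\Omega,a)=\sum_V\deg(G,\Omega,V)\deg(H,V,a),
\end{equation}
where $V$ runs over the bounded components of $Y\setminus G(\partial\Omega)$. For every bounded connected open set $V$ disjoint from $G(\partial\Omega)$,
\begin{equation}\label{eq:area}
\int_{\Omega\cap G^{-1}(V)}\det DG=\deg(G,\Omega,V)\cdot\vol(V).
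\end{equation}

\section{Proofs of Theorems~\ref{t:sep}, \ref{t:sym} and \ref{t:fin}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:sep}]
The implication $(1)\Rightarrow(2)$ is Lemma~\ref{l:convex}. If (2) holds, then by Lemma~\ref{l:ball} there is $c\in Y$ such that $f-c$ maps $S_X$ onto $S_Y$, and Theorem~\ref{t:OAI} gives (3). If (3) holds, then $f(S_X)$ is a translate of $S_Y$ and therefore separates $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sym}]
We may assume (\ref{eq:normal}). Define a bijection $F:X\to Y$ by $F(ty)=tf(y)$ for $t\ge0$ and $y\in\partial K$. It satisfies $\|F(a)\|=\|a\|$ and $|F(a)|_L=|a|_K$. Hence it maps
$$C_n=\big\{a\in K:\|a\|\le(1+\tfrac1n)|a|_K\big\}\quad\mbox{onto}\quad C_n'=\big\{b\in L:\|b\|\le(1+\tfrac1n)|b|_L\big\}.$$
Put $\omega_n=\omega(1/n)$. By the definition of $\omega$ and by (\ref{eq:pairs}),
\begin{equation}\label{eq:almost}
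\Delta(a,F(a))\le\omega_n,\qquad\big|\|F(a)-F(\tilde a)\|-\|a-\tilde a\|\big|\le2\omega_n\qquad(a,\tilde a\in C_n).
\end{equation}

We first magnify $F$ near suitable points of $C_n$ to obtain a linear isometry. (A similar rescaling in a quotient of a sequence space appears in \cite{WLT}.) Let
$$\e_n=\tfrac1n+(n\omega_n)^{1/3},\qquad\rho_n=\e_n^2/n.$$
By Proposition~\ref{p:small}, $\e_n\to0$. Also $\omega_n/\rho_n\le\e_n$. Choose $y_n\in\partial K$ with $\|y_n\|\le1+\frac1{2n}$, and put $a_n=\e_ny_n$ and $b_n=F(a_n)$. Both sequences tend to $0$. The function $a\mapsto(1+\frac1n)|a|_K-\|a\|$ is $3$-Lipschitz and is at least $\e_n/(2n)$ at $a_n$. So, for large $n$, the set $C_n$ contains the ball of radius $\e_n/(6n)$ about $a_n$. In the same way $C_n'$ contains the ball of this radius about $b_n$. The ratio of this radius to $\rho_n$ tends to infinity.

Let $\widehat X=\ell_\infty(X)/c_0(X)$, with the norm $\|[v_n]\|=\limsup_n\|v_n\|$, and identify $X$ with the classes of constant sequences. Define $\widehat Y$ likewise. If $(v_n)$ is bounded, then $a_n+\rho_nv_n\in C_n$ for large $n$. By (\ref{eq:almost}), the formula
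$$T[v_n]=\Big[\frac{F(a_n+\rho_nv_n)-b_n}{\rho_n}\Big]$$
defines an isometry $T:\widehat X\to\widehat Y$ with $T(0)=0$. The same formula for $F^{-1}$ defines its inverse. By the Mazur--Ulam theorem, $T$ is linear.

It remains to show that $T$ extends $f$. Fix $x\in\partial K$ and define $v_n\in X$ by
$$F(a_n-\rho_nv_n)=b_n-\rho_nf(x).$$
For large $n$ the right side lies in $C_n'$, so $a_n-\rho_nv_n\in C_n$. By (\ref{eq:almost}), $\|v_n\|\to\|f(x)\|=\|x\|$. By the linearity of $T$, we have $T[v_n]=f(x)$.

Let $\psi_n\in Y^*$ be a norm-one functional with $\psi_n(f(x)-b_n)=\|f(x)-b_n\|$. Then $\psi_n(f(x))\ge\|x\|-2\|b_n\|$. The first inequality in (\ref{eq:almost}) gives, for large $n$,
\begin{align*}
\|x-a_n+\rho_nv_n\|-\|x-a_n\|&\ge\|f(x)-b_n+\rho_nf(x)\|-\|f(x)-b_n\|-2\omega_n\\
&\ge\rho_n\big(\|x\|-2\|b_n\|-2\e_n\big).
\end{align*}
Since the norm is convex and $\rho_n\le1$ for large $n$, it follows that
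$$\|x-a_n+v_n\|-\|x-a_n\|\ge\|x\|-2\|b_n\|-2\e_n.$$
Hence $\|x+v_n\|\to2\|x\|$, and local uniform rotundity yields $v_n\to x$. Thus $T(x)=f(x)$ for all $x\in\partial K$. Every vector of $X$ is a multiple of a point of $\partial K$, and every vector of $Y$ is a multiple of a point of $\partial L$. So $T$ restricts to a linear isometry of $X$ onto $Y$ that extends $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fin}]
Let $G:X\to Y$ and $H:Y\to X$ be the extensions of $f$ and $f^{-1}$ given by Lemma~\ref{l:ext}, and fix $a\in\Omega$. The map $H\circ G$ is the identity on $\partial\Omega$, so $\deg(H\circ G,\Omega,a)=1$. By (\ref{eq:prod}), some bounded component $V$ of $Y\setminus f(\partial\Omega)$ satisfies
$$\deg(G,\Omega,V)\ne0\quad\mbox{and}\quad\deg(H,V,a)\ne0.$$
Since $H(\partial V)\subset\partial\Omega$ and $\Omega$ is connected, the second degree equals $\deg(H,V,\Omega)$. Applying (\ref{eq:area}) to $G$ and to $H$, we obtain
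$$\vol(V)\le\Big|\int_{\Omega\cap G^{-1}(V)}\det DG\Big|\le\vol(\Omega)\le\Big|\int_{V\cap H^{-1}(\Omega)}\det DH\Big|\le\vol(V).$$
So equality holds throughout. Therefore either $\det DG=1$ almost everywhere on $\Omega$, or $\det DG=-1$ almost everywhere on $\Omega$. By Lemma~\ref{l:ext}, $DG$ is orthogonal almost everywhere on $\Omega$.

Now we use the classical argument for Liouville's theorem, see \cite{Res}. On $\Omega$ the matrix $DG$ equals its cofactor matrix up to a fixed sign. The rows of the cofactor matrix of a Lipschitz map have zero distributional divergence. Hence $G$ is harmonic, and so smooth, on $\Omega$. Taking the Laplacian of the identity $\sum_{j,k}(\partial_kG_j)^2=n$, we find that all second derivatives of $G$ vanish. Thus $G$ coincides on $\overline\Omega$ with an affine map $A:X\to Y$, and $A$ extends $f$.

Finally, every line through $a$ meets $\partial\Omega$ in at least two points, and $A$ preserves the distance between them. So the linear part of $A$ preserves the norm in every direction. Since $\dim X=\dim Y$, the map $A$ is an affine isometry of $X$ onto $Y$.
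\end{proof}

\end{document}
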